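\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definitions}[theorem]{Definitions}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ot}{\mathbin{\overline{\otimes}}}
\newcommand{\U}{\mathcal U}
\newcommand{\EE}{\mathbb E}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Ctr}{\operatorname{Ctr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\operatorname{id}}

\title{On infinite tensor products and Connes' invariant $\chi(M)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Popa's theorem that an infinite
tensor product of non-Gamma II$_1$ factors has trivial $\chi$-invariant and
is McDuff, but not strong McDuff. An average over random signs takes the
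place of Connes' spectral gap theorem, and no intertwining-by-bimodules or
amenability is needed.
\end{abstract}

\maketitle

\section{Introduction}

Connes' invariant of a II$_1$ factor $M$ is the group
$\chi(M)=(\Ctr(M)\cap\overline{\Int(M)})/\Int(M)$ of outer classes of
centrally trivial, approximately inner automorphisms (\cite{C75}). Let $R$
be the hyperfinite II$_1$ factor. Then $M$ is called \emph{McDuff} if
$M\simeq M\ot R$, and \emph{s-McDuff} (strong McDuff) if $M\simeq Q\ot R$
for some non-Gamma II$_1$ factor $Q$. Connes asked in \cite{C75} whether the
two notions agree when $\chi(M)=1$. Popa showed that they do not: by
\cite[Theorem 4.1]{P10}, every infinite tensor product of non-Gamma II$_1$
factors is a counterexample. (He credits the equality $\chi(M)=1$ for these
factors to \cite{C75}. His paper also treats enveloping algebras of
subfactors, which we do not consider.)

We give here a simpler proof of this theorem, in its full generality. The
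argument in \cite{P10} rests on Connes' spectral gap theorem
\cite[Theorem 2.1]{C76}. To compute $\chi(M)$, it perturbs approximate
intertwiners to unitaries and straightens the automorphism in stages. To
exclude the s-McDuff property, it uses intertwining-by-bimodules
(\cite{P03}) to embed a non-amenable factor into an amplification of $R$.
Marrakchi has since shortened the proof of the spectral gap theorem, by
combining a maximality argument with a Namioka-type inequality
(\cite{M18}). Chen's recent computation of the bimodule version of $\chi$
for the same factors again starts from spectral gap
(\cite[Section 5]{Ch26}).

None of these results is used below. Thus, we first show directly that a
bounded net in $Q\ot S$ which asymptotically commutes with a non-Gamma
factor $Q$ does so uniformly on the unitary group of $Q$. The proof
replaces $\sum a_j\otimes b_j$ by the random unitary
$\exp(it\sum\pm a_j)\in Q$, to which the definition of non-Gamma applies.
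We then show that an automorphism which is uniformly close to an inner one
on each of two commuting, generating groups of unitaries is itself inner.
These two facts give $\chi(M)=1$. Finally, if $M$ were s-McDuff, two
applications of the first fact would place all unitaries of a II$_1$ factor
near a single matrix algebra.

We mention that the statement of Lemma \ref{signs} is a known consequence
of Connes' theorem, called w-spectral gap in \cite[2.2]{P12}; our
contribution is its proof. Collapsing a tuple of operators into one
operator by means of random coefficients and a fourth moment bound is an
idea of Haagerup (\cite{H85}), and the bound itself is the easy case $p=4$
of the noncommutative Khintchine inequality (\cite{L86}). Lemma
\ref{average} is standard. The use of tail algebras and of the products
$u_\alpha^*u_\beta$ in Section 4 follows \cite[2.5, 2.6, 3.1]{P10}, and a
back-and-forth comparison of two inductive limits already appears in
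\cite[3.5]{P12}.

\section{Central nets and non-Gamma tensor factors}

\begin{definitions}\label{defs}
We write $\tau$ for the normalized trace of a finite factor $M$ and
$\|x\|_2=\tau(x^*x)^{1/2}$. If $B\subset M$ is a von Neumann subalgebra,
$\U(B)$ is its unitary group and $E_B$ is the trace preserving expectation
onto it. Separability is not assumed.

$1^\circ$ A net $(x_\alpha)$ in $M$ is \emph{$B$-central} if it is bounded
in operator norm and $\|[x_\alpha,y]\|_2\to0$ for all $y\in B$. It is
\emph{central} if it is $M$-central.

$2^\circ$ A II$_1$ factor is \emph{non-Gamma} if each of its central nets
satisfies $\|x_\alpha-\tau(x_\alpha)\|_2\to 0$. This is the usual form of
the negation of Murray and von Neumann's property Gamma (see \cite{C74}).

$3^\circ$ An automorphism $\theta$ belongs to $\Ctr(M)$ if
$\|\theta(x_n)-x_n\|_2\to0$ for every central sequence $(x_n)$. It belongs
to $\overline{\Int(M)}$ if there is a net $u_\alpha\in\U(M)$ such that
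$\|u_\alpha yu_\alpha^*-\theta(y)\|_2\to 0$ for all $y\in M$.
\end{definitions}

Note that in an infinite tensor product $\overline{\otimes}_kB_k$ of finite
factors, any sequence of unitaries $v_n\in\overline{\otimes}_{k>n}B_k$ is
central, because it eventually commutes with each element of a
$\|\cdot\|_2$-dense subalgebra.

\begin{lemma}\label{signs}
Let $Q$ be a non-Gamma $\mathrm{II}_1$ factor and $S$ a finite factor. If
$(x_\alpha)$ is a $Q$-central net in $Q\ot S$, then
$\|x_\alpha-E_S(x_\alpha)\|_2\to 0$. In particular,
\[
\sup_{u\in\U(Q)}\|[x_\alpha,u]\|_2\to 0.
\]
\end{lemma}

\begin{proof}
Fix $t>0$. For a finite set $F\subset Q$, put
$D(x)=(\sum_{y\in F}\|[x,y]\|_2^2)^{1/2}$. We can choose $F$ so that
\begin{equation}\label{unitary}
\|u-\tau(u)\|_2\le D(u)+t^2,\qquad\forall u\in\U(Q).
\end{equation}
Otherwise, each $F$ would give a unitary $u_F$ with
$\|u_F-\tau(u_F)\|_2>t^2$ and $\|[u_F,y]\|_2<1$ for $y\in F$. Since $F$
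eventually contains any given multiple of any given $y\in Q$, the net
$(u_F)$ would be central, contradicting the hypothesis on $Q$.

Let $a=a^*\in Q$ and $u=e^{ita}$. The formula
$[u,y]=i\int_0^te^{isa}[a,y]e^{i(t-s)a}\,ds$ gives $D(u)\le tD(a)$, and
functional calculus gives $\|u-1-ita\|_2\le\frac{t^2}{2}\|a^2\|_2$. The map
$\id-\tau$ is $\|\cdot\|_2$-contractive and vanishes at $1$, so
$t\|a-\tau(a)\|_2\le\|u-\tau(u)\|_2+\frac{t^2}{2}\|a^2\|_2$. Thus, by
\eqref{unitary},
\begin{equation}\label{selfadjoint}
\|a-\tau(a)\|_2\le D(a)+t+\tfrac t2\|a^2\|_2 .
\end{equation}

Now let $x$ be a self-adjoint contraction in the algebraic tensor product
of $Q$ and $S$. Write it as a finite sum $x=\sum_ja_j\otimes b_j$, with the
$b_j\in S$ self-adjoint and orthonormal in $L^2(S)$. Then the $a_j$ are
self-adjoint, and $h=\sum_ja_j^2=E_Q(x^2)$ satisfies $0\le h\le1$. Put
$a=\sum_j\varepsilon_ja_j$, where the $\varepsilon_j=\pm1$ are independent,
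uniformly distributed signs. The $\varepsilon_j$ are orthonormal, just as
the $b_j$ are, so
\[
\EE\|a-\tau(a)\|_2^2=\|x-E_S(x)\|_2^2,\qquad \EE\,D(a)^2=D(x)^2 .
\]
Also, $a^2=h+\sum_{j<l}\varepsilon_j\varepsilon_l(a_ja_l+a_la_j)$ and
$\|a_ja_l\|_2^2=\|a_la_j\|_2^2=\tau(a_j^2a_l^2)\geq 0$, so
\[
\EE\|a^2\|_2^2=\tau(h^2)+\sum_{j<l}\|a_ja_l+a_la_j\|_2^2
\le\tau(h^2)+4\sum_{j<l}\tau(a_j^2a_l^2)\le3\tau(h^2)\le 3 .
\]
Taking the $L^2$-norm over the signs in \eqref{selfadjoint}, we obtain
\begin{equation}\label{tensor}
\|x-E_S(x)\|_2\le D(x)+2t .
\end{equation}
By Kaplansky's density theorem, \eqref{tensor} holds for all self-adjoint
contractions in $Q\ot S$.

Hence a $Q$-central net of self-adjoint contractions satisfies
$\limsup_\alpha\|x_\alpha-E_S(x_\alpha)\|_2\le 2t$ for every $t>0$. The
general case follows by rescaling and taking real and imaginary parts. For
the last assertion, use $\|[x,u]\|_2\le2\|x-E_S(x)\|_2$ for $u\in\U(Q)$.
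\end{proof}

\section{Averaging and automorphisms in $\Int(M)$}

In this section, $M$ is a II$_1$ factor and $\theta\in\Aut(M)$. Given a
subgroup $G\subset\U(M)$, we call $z\in M$ a \emph{$G$-intertwiner} if
$\theta(g)z=zg$ for all $g\in G$.

\begin{lemma}\label{average}
For any $x\in M$, the $\|\cdot\|_2$-closed convex hull of
$\{\theta(g)xg^*\mid g\in G\}$ contains a $G$-intertwiner $z$. It satisfies
$\|z\|\le\|x\|$ and $\|z-x\|_2\le\sup_{g\in G}\|\theta(g)x-xg\|_2$.
\end{lemma}

\begin{proof}
The hull is closed in $L^2(M)$ and all its elements satisfy both
inequalities. It is invariant under the isometries
$\xi\mapsto\theta(g)\xi g^*$, which therefore fix its unique element of
least $\|\cdot\|_2$-norm.
\end{proof}

\begin{lemma}\label{glue}
Let $G,H\subset\U(M)$ be subgroups which commute with each other and
together generate $M$. Assume that, for some $u\in\U(M)$,
\[
\|\theta(g)-ugu^*\|_2\le1/3,\quad\forall g\in G,\qquad
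\|\theta(h)-h\|_2\le 1/3,\quad\forall h\in H .
\]
Then $\theta\in\Int(M)$.
\end{lemma}

\begin{proof}
Lemma \ref{average} gives a $G$-intertwiner $x$ and an $H$-intertwiner $y$,
both contractions, with $\|x-u\|_2\le1/3$ and $\|y-1\|_2\le1/3$. Then
$\|y^*x-u\|_2\le2/3$, so $y^*x\ne0$. Since the group $GH$ spans a dense
subspace of $L^2(M)$, there are $g_0\in G$ and $h_0\in H$ with
$\tau(g_0^*y^*xh_0)\neq0$. As $xh_0$ is still a $G$-intertwiner and $yg_0$
is still an $H$-intertwiner, we may assume that $\tau(y^*x)\ne0$.

For each $h\in H$, the element $x'=\theta(h)xh^*$ is a $G$-intertwiner, and
$\tau(y^*x')=\tau(y^*x)$ because $y^*\theta(h)=hy^*$. Both properties pass
to the closed convex hull. So Lemma \ref{average}, applied to $x$ and $H$,
gives some $z\ne0$ which is an intertwiner for both $G$ and $H$. Thus
$\theta(b)z=zb$ for all $b\in M$. It follows that $z^*z$ is central, so $z$
is a scalar multiple of a unitary which implements $\theta$.
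\end{proof}

\section{Calculation of $\chi(M)$ and failure of the s-McDuff property}

\begin{theorem}[Popa]\label{main}
Let $Q_1,Q_2,\dots$ be non-Gamma $\mathrm{II}_1$ factors and let
$M=\overline{\otimes}_kQ_k$. Then:

$1^\circ$ $M$ is McDuff.

$2^\circ$ $\Ctr(M)\cap\overline{\Int(M)}=\Int(M)$, that is, $\chi(M)=1$.

$3^\circ$ $M$ is not s-McDuff.
\end{theorem}

\begin{proof}
For $1^\circ$, write $Q_k=M_2(\mathbb C)\otimes P_k$ and regroup the
factors. This gives $M\simeq(\overline{\otimes}_kP_k)\ot R$, and
$R\simeq R\ot R$.

\smallskip
To prove $2^\circ$, let $\theta\in\Ctr(M)\cap\overline{\Int(M)}$ and denote
$H_n=\U(\overline{\otimes}_{k>n}Q_k)$. Every sequence $h_n\in H_n$ is
central, so there is an $n$ such that $\|\theta(h)-h\|_2\le1/3$ for all
$h\in H_n$. Put $G=\U(Q_1)\cdots\U(Q_n)$ and write
$\theta=\lim_\alpha\Ad u_\alpha$. For $y\in M$ we have
\[
\|[u_\alpha^*u_\beta,y]\|_2=\|u_\beta yu_\beta^*-u_\alpha yu_\alpha^*\|_2,
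\]
so the net $(u_\alpha^*u_\beta)$, indexed by pairs $(\alpha,\beta)$, is
central. By Lemma \ref{signs}, applied to each of the tensor factors
$Q_1,\dots,Q_n$ of $M$, there is an $\alpha$ such that
$\|[u_\alpha^*u_\beta,v]\|_2\le1/(3n)$ whenever $\beta\ge\alpha$,
$k\le n$ and $v\in\U(Q_k)$. By the triangle inequality,
\[
\|u_\beta gu_\beta^*-u_\alpha gu_\alpha^*\|_2\le1/3,\qquad
\forall\beta\ge\alpha,\ \forall g\in G.
\]
Taking the limit in $\beta$ gives
$\|\theta(g)-u_\alpha gu_\alpha^*\|_2\le1/3$ for all $g\in G$. Lemma
\ref{glue}, applied to $G$ and $H_n$, shows that $\theta$ is inner. The
reverse inclusion is clear.

\smallskip
To prove $3^\circ$, suppose that $M=Q\ot R$ with $Q$ non-Gamma. Write
$R=\overline{\otimes}_jM_2(\mathbb C)=A_d\otimes R_d$, where $A_d$ is the
product of the first $d$ matrix algebras and $R_d$ is the product of the
others. Every sequence $v_k\in\U(Q_k)$ is central in $M$. So by Lemma
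\ref{signs} for $Q$, there is a $k$ such that
\[
\|[v,u]\|_2\le1/3,\qquad\forall v\in\U(Q_k),\ \forall u\in\U(Q).
\]
Likewise, every sequence $w_d\in\U(R_d)$ is central in $M$. So by Lemma
\ref{signs} for this $Q_k$, there is a $d$ such that
\[
\|[v,w]\|_2\le1/3,\qquad\forall v\in\U(Q_k),\ \forall w\in\U(R_d).
\]
Thus $\|[v,g]\|_2\le 2/3$ for all $v\in\U(Q_k)$ and all $g$ in the group
$\U(Q)\,\U(R_d)$, whose commutant in $M$ is $A_d$. By Lemma \ref{average}
with $\theta=\id$, we get $\|v-E_{A_d}(v)\|_2\le2/3$ for all
$v\in\U(Q_k)$. But the II$_1$ factor $Q_k$ contains an orthonormal sequence
of unitaries $(v_m)$, for instance the powers of a Haar unitary. Since
$A_d$ is finite dimensional, $\|E_{A_d}(v_m)\|_2\to0$, a contradiction.
\end{proof}

\begin{remark}
The proof of $2^\circ$ treats the $Q_k$ one at a time, so it does not need
Connes' result that a tensor product of two non-Gamma factors is non-Gamma
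(\cite[Corollary 2.3]{C76}). That result in fact follows from Lemma
\ref{signs}: a central net $(x_\alpha)$ in $Q\ot S$ is asymptotic to
$(E_S(x_\alpha))$, which is central in $S$.
\end{remark}

\end{document}
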